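# Coupled oscillators, Schmidt rank, and entangled space and time in two Lorentz frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lorentz boost turns the ground state of the covariant oscillator into an infinite entangled series of space and time wave functions. It is shown that this requires neither the oscillator nor its ground state. Every normalizable wave function has infinite Schmidt rank in all Lorentz frames but at most one. This is one case of a complete criterion for any number of oscillators, divided into two parts in any number of linear canonical ways. Some state has finite Schmidt rank across all the divisions if and only if some Gaussian state is a product across all of them. For two Lorentz frames the obstruction is uniform: the weight beyond the first $k$ Schmidt terms, summed over the two frames, has a positive lower bound independent of the state. For localized product wave functions this weight decays no faster than geometrically, with the large-rapidity scaling of the ground state.

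PACS: 03.65.Ud, 03.67.Mn, 11.30.Cp

## 1. Introduction

Two coupled oscillators serve as a common model for squeezed light, for entanglement, and for relativistic bound states. Kim and Noz [1] used this connection to describe a moving hadron. If $z$ and $t$ are the space and time separations of two quarks in the rest frame, a moving observer uses

$$z'=z\cosh\eta+t\sinh\eta,\qquad t'=z\sinh\eta+t\cosh\eta. \tag{1}$$

In terms of the oscillator eigenfunctions $\phi_i$, the ground state is

$$\phi_0(z)\phi_0(t)=\frac1{\cosh\eta}\sum_{i\ge0}(\tanh\eta)^i\phi_i(z')\phi_i(t'). \tag{2}$$

One term in the rest frame has become infinitely many, and an observer who ignores $t'$ finds a thermal density matrix.

This calculation concerns a single Gaussian function. Could another wave function, perhaps already entangled at rest, have a terminating series in both frames? Could it come arbitrarily close to having one? In this paper we answer both questions in the negative, assuming only normalizability. We also settle the first question for every linear canonical transformation of any number of oscillators.

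In Sec. 2, we review what is known and explain why entropy bounds leave these questions open. In Sec. 3, we give the general criterion and apply it to coupled oscillators. Sections 4 and 5 contain its proof. In Sec. 6, we return to space and time and prove the uniform bound. In Sec. 7, we estimate how slowly the series converges for a fast hadron.

## 2. Entropy and Schmidt Rank

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the Schmidt coefficients of a normalized bipartite wave function. Its Schmidt rank is the number of nonzero coefficients. The tail

$$\delta_k=\sum_{i>k}\sigma_i^2 \tag{3}$$

is its squared distance from the functions of rank at most $k$. Primes will refer to the moving frame. For Eq. (2), $\delta_k'=(\tanh\eta)^{2k}$.

Kim and Wigner [2], and later Başkal, Kim and Noz [3], treated oscillator excitations along $z$. In 2014, Mari, Giovannetti and Holevo [4] proved a majorization theorem for amplifiers. In the present language it gives $\delta_k'\ge(\tanh\eta)^{2k}$ for every wave function $f(z)\phi_0(t)$. Here the state must be a product at rest, and one factor must be Gaussian.

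For more general states the known results concern entropy. The entropy power inequality [5] bounds the entropy of a boosted product from below by $\ln\cosh2\eta$. De Palma and Hackl [6] proved linear entropy growth under unstable quadratic Hamiltonians for non-Gaussian initial states. In 2026, Gao and Adesso [7] proved Gaussian optimality for the entanglement of formation of Gaussian states, and for the minimum output Rényi entropies of Gaussian channels at all orders $\alpha\ge1$.

A lower bound $S$ on such an entropy shows only that the rank is at least $e^S$. The logarithm of the rank is the Rényi entropy of order zero, and it is this end of the scale that we study.

Rank one is the subject of the quantum Darmois–Skitovich theorems [8], which deduce Gaussian form from exact factorization before and after a coupling. Goldberg and Heshami [9] observed that a two-mode squeezer always generates some entanglement. Higher rank is less rigid, since polynomials times the vacuum keep finite rank on a beam splitter. The related equation $f(x+y)g(x-y)=\sum_{i\le k}\alpha_i(x)\beta_i(y)$ has been studied for entire functions and has theta-function solutions [10]. We shall decide when normalizable solutions exist without having to list them.

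## 3. Coupled Oscillators and Gaussian Cuts

Consider finitely many oscillators with phase space $V$. A *Gaussian cut* is a decomposition $V=A\oplus B$ into symplectically orthogonal subspaces. It factorizes the Hilbert space so that the displacement operators obey $D(a+b)=D_A(a)\otimes D_B(b)$. Let $P$ and $Q=1-P$ be the projections on $A$ and $B$, and let $R=P-Q$. Our main result is the following.

**(I)** *For any family of Gaussian cuts, with reflections $R_j$, these statements are equivalent.*

*(a) Some nonzero vector has finite Schmidt rank across every cut.*

*(b) Some nonzero Hilbert–Schmidt operator is a finite sum of product operators across every cut.*

*(c) The group generated by the $R_j$ is bounded.*

*(d) Some pure Gaussian state is a product across every cut.*

No assumption is made on energy or smoothness, and the rank may depend on the cut.

Clearly (d) implies (a), and (a) implies (b) on taking the projector. If (c) holds, averaging over the compact closure of the group gives an invariant positive definite quadratic Hamiltonian. It has the form $H_A+H_B$ across every cut. Its unique ground state is therefore a Gaussian product across every cut, which is (d).

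Suppose an operator $O$ satisfies (b). Its characteristic function $\mathrm{Tr}[OD(x)]$, defined by the Weyl–Plancherel theorem, is nonzero and square-integrable. It is also a finite sum of products across every cut. Thus (c) will follow from a statement about ordinary functions.

**(I′)** *Let $P_j$ be projections on a finite-dimensional real space $V$, with $Q_j=1-P_j$ and $R_j=P_j-Q_j$. Suppose that a nonzero $F\in L^2(V)$ has, for each $j$, a representation*

$$F(x)=\sum_{i=1}^{k_j}f_{ji}(P_jx)\,h_{ji}(Q_jx) \tag{4}$$

*almost everywhere, with measurable factors. Then some positive definite quadratic form is invariant under all the $R_j$.*

Before proving this, let us apply (I) to a Gaussian unitary with symplectic matrix $S$. The two reflections are $R$ and $S^{-1}RS$, and their group is bounded exactly when the powers of their product are bounded. Hence *the unitary carries some state of finite Schmidt rank to another such state if and only if $RS^{-1}RS$ is diagonalizable over $\mathbb C$ with all eigenvalues of modulus one.*

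A beam splitter passes this test. For a two-mode squeezer, and for the shear $e^{igx_1x_2}$ with $g\ne0$, we have $RS^{-1}RS=S^2$, and the test fails.

Next take two oscillators evolving for a time $\tau$ under

$$H=\tfrac12(p_1^2+p_2^2)+\tfrac12\omega^2(x_1^2+x_2^2)+gx_1x_2,\qquad 0<|g|<\omega^2 .$$

The normal modes have frequencies $\omega_\pm=\sqrt{\omega^2\pm g}$ and two-by-two evolution matrices $S_\pm$. The reflection $R$ exchanges these modes, so $RS^{-1}RS$ consists of the block $S_-^{-1}S_+$ and its inverse. Half the trace of this block is

$$\Delta=\cos\omega_+\tau\cos\omega_-\tau+\frac12\left(\frac{\omega_+}{\omega_-}+\frac{\omega_-}{\omega_+}\right)\sin\omega_+\tau\sin\omega_-\tau. \tag{5}$$

Some state has finite rank at both times $0$ and $\tau$ exactly when $|\Delta|<1$ or both sines vanish. At every other time, all states of finite rank have evolved into states of infinite rank.

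## 4. Hardy's Uncertainty Principle

The idea of the proof is that Eq. (4) forces Gaussian decay. An unbounded group would then force faster decay than the uncertainty principle allows.

We may assume that $j=1,\dots,m$. Indeed, choose a finite subfamily whose space of invariant quadratic forms has the least dimension. Every form in that space is invariant under the whole family.

Call $V$, with its projections, *admissible* if it carries a function as in (I′). The factors in Eq. (4) can be taken square-integrable, because almost all slices of $F$ lie in a fixed finite-dimensional subspace of $L^2$. The Fourier transform then shows that the dual $V^*$, with the transposed projections, is admissible. A subspace invariant under all $P_j$ is admissible, since by Fubini's theorem we may restrict $F$ to a suitable translate of it. By duality, quotients are admissible too, and hence so are all subquotients.

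Call a solution $F$ *regular* if it is continuous and nonzero, tends to zero at infinity, has $|F|\le1$, and satisfies Eq. (4) at every point. An admissible space has a regular solution, namely the normalized autocorrelation of any $L^2$ solution.

For a regular $F$ and a fixed $j$, choose points $a_i\in P_jV$ and $b_l\in Q_jV$ for which the matrix $F(a_i+b_l)$ is invertible and of maximal size. All larger minors vanish. This gives the skeleton formula of matrix theory [11],

$$F(x)=\sum_{i,l}F(P_jx+b_l)\,c_{li}\,F(a_i+Q_jx). \tag{6}$$

Put $\varphi=-\ln|F|\in[0,\infty]$ and $\varphi_\rho(x)=\inf_{|y|\le\rho}\varphi(x+y)$. For a string $s=(j_1,\dots,j_n)$, let $\Pi$ run over the $2^n$ products $\Pi_n\cdots\Pi_1$ with $\Pi_i\in\{P_{j_i},Q_{j_i}\}$. We call the vectors $\Pi x$ the *pieces* of $x$. Iterating Eq. (6), we find constants $\rho,C\ge0$, depending on $s$, such that

$$\varphi(x)\ge\sum_\Pi\varphi_\rho(\Pi x)-C. \tag{7}$$

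For a quadratic form $q$, define

$$T_jq(x)=q(P_jx)+q(Q_jx)=\tfrac12\left[q(x)+q(R_jx)\right]. \tag{8}$$

Then $\sum_\Pi q(\Pi x)=T_sq(x)$, where $T_s=T_{j_1}\cdots T_{j_n}$. Write $T=T_1\cdots T_m$, and consider the following condition.

**(H)** *The $R_j$ have no common eigenvector, and $Tq\ge q$ for some positive definite $q$.*

We show first that *under (H), every regular solution obeys $|F(x)|\le C'e^{-c|x|^2}$ for some $c>0$.*

Use the norm $|x|^2=q(x)$ and the string $(1,\dots,m)$. Every $x\ne0$ has at least two nonzero pieces. To see this, note that each intermediate vector $\Pi_i\cdots\Pi_1x$ is the sum of the pieces descending from it. If only one piece were nonzero, all its intermediate vectors would equal $x$, and $x$ would be a common eigenvector.

Since $\sum|\Pi x|^2\ge|x|^2$, it follows that $\sum|\Pi x|^{3/2}>|x|^{3/2}$. By compactness of the unit sphere there is a $\gamma>0$ such that, for every $x$, two pieces have norm at least $\gamma|x|$ and

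$$\sum_\Pi|\Pi x|^{3/2}\ge(1+\gamma)|x|^{3/2}.$$

Choose $r_0$ so that $\varphi(x)\ge C+1$ for $|x|\ge r_0$, and call a piece *far* if its norm is at least $r_0+\rho$. Let $\theta(r)=r^2+r^{3/2}$. There is an $r_1>r_0$ such that every $x$ with $|x|>r_1$ has at least two far pieces and satisfies

$$\sum_{\rm far}\theta(|\Pi x|-\rho)\ge\theta(|x|)+\gamma|x|^{3/2}-O(|x|)\ge\theta(|x|). \tag{9}$$

For these $x$, Eq. (7) gives

$$\varphi(x)-C\ge\sum_{\rm far}\left[\varphi_\rho(\Pi x)-C\right], \tag{10}$$

and each term on the right is at least $1$.

Set $c=1/\theta(r_1)$. We claim that for every positive integer $N$,

$$\varphi(x)-C\ge\min\{c\,\theta(|x|),N\}\qquad(|x|\ge r_0).$$

This is clear if $N=1$ or $|x|\le r_1$. Assume it for $N$, and let $|x|>r_1$. If some far piece has $c\,\theta(|\Pi x|-\rho)\ge N$, the sum in Eq. (10) is at least $N+1$. Otherwise it is at least $c\,\theta(|x|)$, by Eq. (9). This completes the induction, and letting $N\to\infty$ gives the Gaussian decay.

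We show next that *if $V$ is admissible and both $V$ and $V^*$ satisfy (H), there is an invariant positive definite form.*

Take a regular $F$. It has Gaussian decay, so by Eq. (6) a multiple of $\hat F$ is a regular solution on $V^*$. Hence $|\hat F(\xi)|\le C'e^{-b|\xi|^2}$ for some $b>0$. Inserting the decay of $F$ into Eq. (7), we obtain for every string $s$

$$|F(x)|\le C_s\exp\left[-\tfrac c2\,T_sq(x)\right], \tag{11}$$

where $c$ does not depend on $s$.

Hardy's theorem [12] states that if $g(r)=O(e^{-ar^2})$ and $\int g(r)e^{-i\omega r}dr=O(e^{-b\omega^2})$, with $a,b>0$ and $ab>1/4$, then $g=0$. Apply it to $g(r)=F(x_0+re)$, where $F(x_0)\ne0$ and $|e|=1$. By Eq. (11) we may take $a=cT_sq(e)/4$. The transform of $g$ is bounded by a multiple of the integral of $|\hat F|$ over the hyperplane $\xi(e)=\omega$, so it is $O(e^{-b\omega^2})$. Therefore

$$T_sq\le q/(bc)\quad\text{for all strings }s. \tag{12}$$

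Let $\bar T=m^{-1}\sum_jT_j$. By Eq. (12), the means $n^{-1}\sum_{i<n}\bar T^iq$ have a limit point $q_*$, and $\bar Tq_*=q_*$. These means are convex combinations of forms $q\circ G$ with $|\det G|=1$. Concavity of $\ln\det$ thus gives $\det q_*\ge\det q>0$. Finally, $q_*$ is the average of the forms $q_*\circ R_j$, which all have the same determinant as $q_*$. Strict concavity forces $q_*\circ R_j=q_*$ for every $j$.

We can now prove (I′) when $V$ is irreducible, that is, when it has no nonzero proper invariant subspace. Dimension one is trivial. In higher dimension there is no common eigenvector. Brouwer's theorem, applied to the positive semidefinite forms of unit trace, gives a nonzero $q\ge0$ with $Tq=\lambda q$. Now $Tq$ is an average of forms $q\circ G$ that include $q$ and every $q\circ R_j$. The kernel of $q$ is therefore invariant, so $q$ is definite. Concavity of $\ln\det$ gives $\lambda\ge1$. Thus (H) holds for $V$, and likewise for $V^*$.

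## 5. Can a shear keep the rank finite?

If $V$ is a direct sum of irreducible subspaces, we add their invariant forms and are done. It remains to show that an admissible space is always such a sum. The shear of Sec. 3 is the simplest case to be excluded.

Suppose otherwise, and replace $V$ by a subquotient of least dimension that is not such a sum. It has only one irreducible subspace $W$, since with two it would embed in the completely reducible space $V/W_1\oplus V/W_2$. A maximal proper invariant subspace is completely reducible, so it equals $W$. Thus $U=V/W$ is irreducible, and $W$ has no invariant complement. By Sec. 4, both $W$ and $U$ have invariant inner products.

*Suppose first that $W$ and $U$ both have dimension at least two.* Then $V$ has no common eigenvector. Let $\pi:V\to U$ be the quotient map. For a linear projection $L$ of $V$ onto $W$, put

$$q_L(x)=|Lx|^2+|\pi x|^2.$$

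These projections form a Euclidean affine space modeled on $\mathrm{Hom}(U,W)$. The map $L\mapsto R_jLR_j$ is an isometric involution of it. Hence $\tau_jL=(L+R_jLR_j)/2$ is the orthogonal projection onto an affine subspace. Since $q_L\circ R_j=q_{R_jLR_j}$ and $q_L$ is convex in $L$,

$$T_jq_L\ge q_{\tau_jL},\qquad Tq_L\ge q_{\tau L},\qquad \tau=\tau_1\cdots\tau_m. \tag{13}$$

The map $\tau$ has a fixed point. To see this, choose an origin and write $\tau L=\Lambda L+L_0$, where $\Lambda$ is a product of orthogonal linear projections. The kernel of $1-\Lambda^{\mathsf T}$ is the intersection of their ranges. Each $\tau_j$ moves points perpendicularly to this intersection, so $L_0$ is perpendicular to it and lies in the range of $1-\Lambda$.

At the fixed point, Eq. (13) gives (H). The same argument applies to $V^*$. Section 4 now provides an invariant inner product on $V$, and with it an invariant complement of $W$. This is a contradiction.

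*Suppose next that $W$ or $U$ has dimension one.* Here Gaussian decay is not available, and we use the following counting fact.

*Let a vector $\Gamma(n)$ be attached to each $n\in\{1,\dots,N\}^m$, so that the vectors on each coordinate line span at most $k$ dimensions. For every $\epsilon>0$, some subspace of dimension at most $d(k,m,\epsilon)$ contains $\Gamma(n)$ for all but a fraction $\epsilon$ of the points.*

For $m=1$ take $d=k$. For $m>1$, choose $r$ values of the last coordinate independently and uniformly, with $k/(r+1)\le\epsilon/2$. Among $r+1$ vectors spanning at most $k$ dimensions, at most $k$ lie outside the span of the others. By symmetry, the vector at a random point lies outside the span of the $r$ sampled vectors on its line with probability at most $\epsilon/2$. Fix a sample for which this bound holds. Apply the induction hypothesis, with $\epsilon/(2r)$, to each of the $r$ sampled slices, and add the resulting subspaces. This proves the fact.

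Passing to the dual if necessary, we may take $\dim U=1$. Exchanging $P_j$ and $Q_j$ where necessary, we may assume $Q_jV\subset W$. Fix $e\notin W$ and put $c_j=Q_je$. No $w\in W$ solves all the equations $Q_jw=c_j$, for otherwise $e-w$ would span an invariant complement. By linear duality there are $b_j\in W^*$ with

$$b_j|_{P_jW}=0,\qquad\sum_jb_j=0,\qquad\sum_jb_j(c_j)=1. \tag{14}$$

Let $F$ be an $L^2$ solution with all $k_j\le k$, and let $G_u(\xi)$ be the Fourier transform of $F(w+ue)$ in $w\in W$. Since $Q_j(w+ue)=Q_jw+uc_j$, Eq. (4) becomes

$$G_u(\xi)=e^{iu\xi(c_j)}\sum_{l\le k_j}g_{jl}\big(u,\xi|_{P_jW}\big)\,\hat h_{jl}\big(\xi|_{Q_jW}\big) \tag{15}$$

almost everywhere, for suitable functions $g_{jl}$.

Fix any $N$. By Fubini's theorem there are distinct numbers $u_1,\dots,u_N$ and a set $E\subset W^*$ of finite positive measure on which every $G_{u_\nu}$ is nonzero and satisfies Eq. (15) for all $j$. Translation is continuous in $L^1$. For small $\varepsilon>0$ we can therefore find $\xi$ such that all the points

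$$\xi_n=\xi+\varepsilon\sum_jn_jb_j,\qquad n\in\{1,\dots,N\}^m,$$

belong to $E$. We take $\varepsilon$ small enough that the numbers $e^{-i\varepsilon u_\nu}$ are also distinct. Define $\Gamma(n)\in\mathbb C^N$ by

$$\Gamma_\nu(n)=G_{u_\nu}(\xi_n)\exp\Big[-i\varepsilon u_\nu\sum_jn_jb_j(c_j)\Big].$$

When only $n_j$ varies, this exponential cancels the change of the phase in Eq. (15), and $g_{jl}$ does not change. The functions $\hat h_{jl}$ do not depend on $\nu$. Thus each coordinate line spans at most $k$ dimensions. By the counting fact, a subspace of dimension at most $d=d(k,m,1/2)$ contains the vectors at half of the points or more.

On the other hand, by Eq. (14), adding $(1,\dots,1)$ to $n$ multiplies $\Gamma_\nu$ by $e^{-i\varepsilon u_\nu}$. All components are nonzero, so by Vandermonde's determinant the vectors on any diagonal of the grid are linearly independent. There are at most $mN^{m-1}$ diagonals, and each has at most $d$ vectors in our subspace. Hence $N\le2md$. Since $N$ was arbitrary, this is a contradiction.

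This completes the proof of (I′), and therefore of (I).

## 6. Space and Time in Two Lorentz Frames

Let $\psi$ be a normalized function of any finite number of space-time separations. Each inertial observer divides these variables into space and time parts, and the corresponding $R$ is that observer's time reflection. For two observers in relative motion, the product of the reflections is a boost with twice their relative rapidity. Its powers are unbounded. By (I′), *$\psi$ has infinite Schmidt rank for every observer velocity, with at most one exception.* The ground state shows that one exception can occur.

Likewise, a density matrix of finite rank can be a mixture of states of finite Schmidt rank for at most one velocity. Such states would span its range, and every vector in the range would then have finite Schmidt rank.

Infinite rank alone need not survive approximation. The shear $e^{igx_1x_2}$, for instance, hardly changes a narrow product state centered at the origin. Boosts behave differently.

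**(II)** *For every $\eta\ne0$ and every $k$ there is a $c_k(\eta)>0$ such that all normalized $\psi$ satisfy*

$$\delta_k(\psi)+\delta_k'(\psi)\ge c_k(\eta). \tag{16}$$

It is enough to treat $\psi(z,t)$. With more variables, we fix all the others, apply the result to each slice of $\psi$ and its two rank-$k$ approximations, and integrate.

Suppose that (II) fails. Choose $k,k'$, with $k+k'$ minimal, for which some normalized sequence has $\delta_k(\psi_n)\to0$ and $\delta'_{k'}(\psi_n)\to0$. By minimality, $\sigma_k(\psi_n)$ and $\sigma'_{k'}(\psi_n)$ exceed some $\beta>0$ for large $n$. We shall cut out a part of $\psi_n$ that lowers $k+k'$.

*First we take a limit.* Let $\mu_n=|\psi_n|^2dz\,dt$. Translations and isotropic dilations preserve the Schmidt coefficients in both frames. We may thus assume that the unit disk has mass at least $1-\beta^2/16$, while no disk of radius $1/2$ does. Put $\rho=e^{|\eta|}$ and $I_0=[-\rho,\rho]$. The unit disk lies in $I_0\times I_0$ in both frames.

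Regard the best rank-$k$ approximation to $\psi_n$ as the kernel of an operator $\Psi$, and let $\chi$ be the indicator of $I_0$. For large $n$, $\|\Psi-\chi\Psi\chi\|\le\beta/2$. Hence $\chi\Psi\chi$ has rank $k$, and its pseudoinverse has norm at most $2/\beta$. The skeleton formula $\Psi=\Psi\chi(\chi\Psi\chi)^+\chi\Psi$ gives

$$\mu_n(I\times J)\le4\beta^{-2}\mu_n(I\times I_0)\,\mu_n(I_0\times J)+o(1) \tag{17}$$

for measurable sets $I,J$. The same holds in the primed frame.

Choose $r$ so large that $r\cosh\eta-\rho|\sinh\eta|\ge r$ and $r|\sinh\eta|-\rho\cosh\eta\ge\rho$. Divide the exterior of the square $[-r,r]^2$ into the set $Y$ where one coordinate lies in $I_0$, and the remainder $Z$. Define $Y'$ and $Z'$ in the same way. Equation (1) and its inverse give $Y\subset Z'$ and $Y'\subset Z$, while Eq. (17) gives

$$\mu_n(Z)\le\tfrac14\mu_n(Y)+o(1),\qquad \mu_n(Z')\le\tfrac14\mu_n(Y')+o(1).$$

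All four masses therefore tend to zero. Along a subsequence, $\mu_n$ converges weakly to a probability measure with compact support $K$. By our choice of scale, $K$ has more than one point.

*Next we examine the shape of $K$.* Call points $(z_i,t_i)\in K$ a *ladder* if $(z_i,t_j)\notin K$ whenever $i<j$. The $z_i$ are then distinct, and so are the $t_i$. Surround them by small disjoint intervals $I_i$ and $J_i$. The blocks of $\psi_n$ on $I_i\times J_j$ tend to zero for $i<j$.

Suppose that, along a subsequence, the $i$th diagonal block has $k_i$ singular values bounded away from zero. Compress $\psi_n$ to the corresponding singular vectors. The resulting matrix is asymptotically block triangular, has norm at most one, and has determinant bounded away from zero. Therefore

$$\sum_ik_i\le k. \tag{18}$$

Each diagonal block has $L^2$ norm bounded below and is within $o(1)$ of rank $k$, so we can always take $k_i\ge1$. Ladders thus have length at most $k$, and primed ladders have length at most $k'$.

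Move the origin to an extreme point of the convex hull of $K$. Let $P,Q$ be the projections on the $z$ and $t$ axes, and $P',Q'$ their primed counterparts. Equation (1) gives

$$PQ'P=-\sinh^2\!\eta\;P,\qquad QP'Q=-\sinh^2\!\eta\;Q. \tag{19}$$

If $x\ne0$, its images under products of at most three projections therefore include two nonzero vectors pointing in opposite directions. Since the origin is extreme, these images cannot all lie in $K$.

On the other hand, if $x_i\in K$ tends to the origin, then $Px_i\in K$ for all large $i$. Otherwise, since $K$ is closed and $t_i\to0$, we could extract arbitrarily long ladders. The same holds for $Q$, with the order of the ladder reversed, and for $P'$ and $Q'$. Applying this three times shows that $x_i=0$ for large $i$. Thus the origin is an isolated point of $K$.

*Finally we lower the rank.* Since $K\ne\{0\}$, Eq. (19) also shows that one of the four projections sends some $y\in K$ outside $K$. By symmetry, let it be $P$. Then $y$ and the origin form a ladder of length two.

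Let $\tilde\psi_n$ be the normalized restriction of $\psi_n$ to a small disk about the origin. Since the origin is an isolated atom, $\tilde\psi_n$ differs by $o(1)$ from the normalized restriction to a small rectangle in either frame. Hence $\delta_k(\tilde\psi_n)\to0$ and $\delta'_{k'}(\tilde\psi_n)\to0$. Equation (18), applied to the ladder of length two, gives $\sigma_k(\tilde\psi_n)\to0$. Thus $\delta_{k-1}(\tilde\psi_n)\to0$. This contradicts minimality, or normalization if $k=1$, and (II) is proved.

## 7. The Schmidt Series of a Fast Hadron

For large $\eta$, the tail of the ground state is approximately $\exp(-2k/\sinh2\eta)$. Let us show that a bound of this form holds when neither factor of the rest-frame wave function is Gaussian.

For $u\in\mathbb R^2$, put $X_u=u_1z+u_2p_z$ and $Y_u=u_1t-u_2p_t$. For normalized $f(z)$ and $h(t)$, define

$$M_f(u)=\|e^{X_u/2}f\|^2,\qquad M_h(u)=\|e^{Y_u/2}h\|^2.$$

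Displacements do not affect Schmidt coefficients, so we take all mean positions and momenta to vanish. Then $M_f,M_h\ge1$.

**(III)** *If $M_f(u)$ and $M_h(u)$ are at most $Ce^{a|u|^2}$, then $\psi=f(z)h(t)$ satisfies, for all $\eta>0$ and $k\ge1$,*

$$\delta_k'\ge\frac1{(16Ck)^2}\exp\left(-\frac{2^{14}\,ak}{\sinh2\eta}\right). \tag{20}$$

The hypothesis covers all finite superpositions of oscillator states for $f$ and for $h$. We shall apply local filters and count the distinguishable outcomes, in the spirit of the fidelity bounds on positive semidefinite rank [13].

Put $\lambda=e^{-\eta}\cosh\eta$ and $\mu=1-\lambda$. By Eq. (1), $e^{-\eta}X'_x=\lambda X_x+\mu Y_x$ and $e^{-\eta}Y'_y=\mu X_y+\lambda Y_y$. Define filters acting on $z'$ and on $t'$ by

$$A_x=\frac{\exp(e^{-\eta}X_x'/2)}{[M_f(x)^\lambda M_h(x)^\mu]^{1/2}},\qquad B_y=\frac{\exp(e^{-\eta}Y_y'/2)}{[M_f(y)^\mu M_h(y)^\lambda]^{1/2}}.$$

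The vector $\psi_{xy}=A_xB_y\psi$ satisfies

$$\|\psi_{xy}\|^2=\frac{M_f(\lambda x+\mu y)}{M_f(x)^\lambda M_f(y)^\mu}\cdot\frac{M_h(\mu x+\lambda y)}{M_h(x)^\mu M_h(y)^\lambda}. \tag{21}$$

For $x=y$ it is a normalized product $f_1(z)h_1(t)$. Its overlap with any normalized $f_2(z')h_2(t')$ is at most $\|f_1(z)h_2(t')\|\,\|h_1(t)f_2(z')\|$, by the Schwarz inequality. Evaluating the two Jacobians gives

$$\sigma_1'(\psi_{xx})\le1/\cosh\eta. \tag{22}$$

Since $e^{X_w/2}e^{X_u}e^{X_w/2}=e^{X_{w+u}}$, the Hessian of $\Phi=\ln M_f$ at $w$ is the covariance matrix of the normalized state $e^{X_w/2}f$. It is positive, and by the uncertainty relation its determinant is at least $1/4$. The same holds for $h$, so the second factor in Eq. (21) is at most one. Define

$$D_w(y)=\Phi(y)-\Phi(w)-\nabla\Phi(w)\cdot(y-w)\ge0.$$

With $w=\lambda x+\mu y$, the first factor equals $\exp[-\lambda D_w(x)-\mu D_w(y)]$.

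The convex set $\{D_w\le\tau\}$ has area at most $16\pi\tau$, by a standard Monge–Ampère comparison [14]. Indeed, let $E$ be an ellipse in this set. Let $q$ be the quadratic form about its center that equals $\tau'>\tau$ on its boundary. Then $D_w-q$ has an interior maximum, where comparison of Hessians gives $1/4\le(2\pi\tau'/|E|)^2$. Thus $|E|\le4\pi\tau$. By John's theorem, a planar convex body contains an ellipse of at least a quarter of its area, and the bound follows.

Hence $\int e^{-\mu D_w(y)}dy\le16\pi/\mu$. Let $\Omega$ be the disk $|x|\le r$. Changing variables from $(x,y)$ to $(w,y)$, we obtain

$$\iint_{\Omega\times\Omega}\|\psi_{xy}\|^2\,dx\,dy\le\frac{16\pi|\Omega|}{\lambda^2\mu}. \tag{23}$$

Now write $\psi=\psi^{(k)}+\zeta$, where $\psi^{(k)}$ consists of the first $k$ Schmidt terms in the primed frame. Let $\kappa$ be the supremum of $\|A_xB_y\zeta\|$ over $\Omega\times\Omega$. The remainder $\zeta$ is obtained from $\psi$ by a projection on either side. Therefore

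$$\|A_x^4\zeta\|^2\le\|A_x^4\psi\|^2\le M_f(4\lambda x)M_h(4\mu x)\le C^2e^{16ar^2},$$

and likewise for $B_y$. Hölder's inequality for the commuting positive operators $A_x$ and $B_y$ gives $\|A_xB_y\zeta\|^4\le\|\zeta\|^2\|A_x^4\zeta\|\,\|B_y^4\zeta\|$. Thus

$$\kappa^4\le\delta_k'\,C^2e^{16ar^2}. \tag{24}$$

Consider $N_{xy}=A_xB_y\psi^{(k)}$ as one wave function of $(x,z')$ and $(y,t')$, with $x,y\in\Omega$. It has a Schmidt expansion $\sum_{i\le k}\nu_i\,e_i(x)\otimes g_i(y)$, whose vector-valued factors are continuous in $x$ and $y$. By Eq. (22),

$$1-\kappa\le|\langle\psi_{xx},N_{xx}\rangle|\le\frac1{\cosh\eta}\sum_i\nu_i\|e_i(x)\|\,\|g_i(x)\|.$$

Integrate over $\Omega$, and use the Schwarz inequality and $\sum\nu_i\le\sqrt k\,\|N\|$. Bounding $\|N\|$ by means of Eq. (23) and the triangle inequality, we find

$$(1-\kappa)\cosh\eta\le\sqrt k\left(\frac4{r\lambda\sqrt\mu}+\kappa\right).$$

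Choose $r^2=64k/(\lambda^2\mu\cosh^2\eta)$. Then $\kappa\ge\cosh\eta/[2(\cosh\eta+\sqrt k)]\ge1/(4\sqrt k)$. Also $\lambda^2\mu\cosh^2\eta=\tfrac12\lambda^3\sinh2\eta\ge\tfrac1{16}\sinh2\eta$. Substituting these estimates in Eq. (24) proves Eq. (20).

## Concluding Remarks

The infinite series of Eq. (2) reflects a property of the Lorentz boost itself. No normalizable wave function has a finite space-time series in two frames, and none comes arbitrarily close with a fixed number of terms. For general systems of oscillators, finite Schmidt rank across a family of Gaussian cuts is possible exactly when a Gaussian state is unentangled across all of them. For two cuts this is decided by a single matrix.

Two quantitative questions remain. The constant $c_k(\eta)$ comes from a compactness argument, and we have not shown that it can be taken geometric in $k$. We have proved a geometric bound only for localized product states. There the ground state shows that the dependence of the exponent on $k$ and on large $\eta$ is correct, but its numerical constant has not been optimized.
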